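# The Tractability Boundary for Finding Restless Temporal Paths and for Counting Temporal Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal path is Δ-restless if it never waits more than Δ time steps at a vertex. Finding such a path is NP-hard. Which structure of the underlying graph makes the problem tractable has so far been studied one parameter at a time.

We settle this question for every graph parameter that is monotone under topological minors and grows in a bounded way under edge insertion and disjoint union. Treewidth, treedepth, cutwidth, maximum degree, and the vertex cover and feedback numbers are all of this kind. The problem is fixed-parameter tractable if the parameter is unbounded both on *ladders* and on *double fans*, and it is W[1]-hard otherwise. Hence there is a single most general tractable parameter, which we call the ladder-fan number.

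We prove a second dichotomy, with four obstructions, for counting temporal paths. It shows that counting is #W[1]-hard already for the vertex cover number. Finally, we answer a question of Casteigts, Himmel, Molter, and Zschoche: finding a restless temporal path is NP-hard even if deleting three time edges destroys all temporal cycles.

## 1 Introduction

An infection can travel along a sequence of contacts only if the contacts occur in chronological order. If patients recover after Δ time steps and are immune afterwards, then the sequence may neither pause for longer than Δ nor return to a vertex. Casteigts, Himmel, Molter, and Zschoche [4] called such a sequence a *restless temporal path* and showed that finding one is NP-hard. They identified two properties of the underlying graph that help: having few paths, and having only short paths. We determine exactly what helps.

An example shows where the difficulty lies. Suppose that a path enters a long ladder from the left, crosses one rung, and returns. Later it does the same from the right. The time stamps can dictate which rung is available on each visit, and the two visits avoid each other exactly if the first rung lies to the left of the second. So the ladder compares two numbers that the path carries at unrelated times. This needs four points of attachment: a subgraph attached at only three vertices is used in one contiguous stretch. We show that such comparisons are the only source of hardness, and that only two kinds of graphs can perform them.

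**Related work.** Restless temporal *walks* can be found in polynomial time [2]. For paths, Casteigts et al. [4] gave FPT algorithms for the path length, the treedepth, the feedback edge number, and the timed feedback vertex number. They proved W[1]-hardness for the distance to disjoint paths and NP-hardness for maximum degree six. Later algorithms concern the path length [20], the length above a lower bound [21], and a time-dependent width measure [5]. Meeks [16] surveys the area.

Enright, Meeks, and Molter [9] studied counting temporal paths, the problem behind temporal betweenness centrality [3]. They showed that it is FPT for the feedback edge number and ⊕W[1]-hard for the feedback vertex number. For vertex cover number and treedepth they gave approximation schemes. To our knowledge, no dichotomy over underlying graphs was known for either problem.

Our structural argument belongs to the study of unavoidable minors of highly connected graphs and sets, due to Oporowski, Oxley, and Thomas [18] and to Geelen and Joeris [12]. Related structure theorems exclude a ladder [14] or a fan with one hub [15]. Color coding inside highly connected bags comes from the work on unbreakable decompositions [8].

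**Our contributions.** Call a parameter *monotone* if it does not increase under topological minors. Call it *robust* if inserting an edge or forming a disjoint union increases it by at most a computable function of its value. Our main result (Theorem 14) is the following.

> *For every monotone and robust parameter of the underlying graph, finding a restless temporal path is FPT if the parameter is unbounded on ladders and unbounded on double fans. Otherwise it is W[1]-hard.*

We also determine which of the hard cases are in XP and which are para-NP-hard. For counting temporal paths, the analogous statement holds with two further obstructions, $K_{4,n}$ and a split version of it (Theorem 15). The table lists some consequences, with new entries in bold.

| Parameter of the underlying graph | Finding restless paths | Counting temporal paths |
|---|---|---|
| feedback edge number | FPT [4] | FPT [9] |
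| edge deletion distance to cactus forests | **FPT** | **FPT** |
| vertex cover number, treedepth | FPT [4] | **#W[1]-hard** |
| ladder-fan number | **FPT** | **#W[1]-hard** |
| cutwidth, edge deletion distance to outerplanar graphs | **W[1]-hard** | **#W[1]-hard** |
| feedback vertex number, pathwidth, treewidth | W[1]-hard [4] | **#W[1]-hard** |

Section 3 contains the reductions and Section 4 the algorithms. Section 5 combines them. Section 6 treats the parameters that measure the distance to having no temporal cycle. Their status was left open in [4], and we show para-NP-hardness for all of them.

**Strict versus non-strict temporal paths.** Like [4, 9], we allow equal time stamps on consecutive edges. The algorithms and Section 6 also apply to strict paths. The reductions in Section 3 are for non-strict paths.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$.

**Static graphs.** Graphs are finite and simple. A graph $G$ *contains* $H$ if some subgraph of $G$ is a subdivision of $H$. A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$.

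A set $Y\subseteq V(G)$ is *unbreakable* if every separation $(A,B)$ of order at most three satisfies $|A\cap Y|\le3$ or $|B\cap Y|\le 3$. Subsets of unbreakable sets are unbreakable. We use two known results.

**Theorem 1** (Robertson and Seymour [19]). *For every planar graph $H$ of maximum degree at most three, one can compute a number $w$ such that every graph of treewidth at least $w$ contains $H$.*

**Theorem 2** (Cygan et al. [8], case $k=3$). *Given a graph, one can compute in polynomial time a tree decomposition in which adjacent bags share at most three vertices and every bag is unbreakable.*

Our obstructions are the following four families.

**Definition 3.**

- The *ladder* $\mathsf L_n$ consists of paths $u_1\dots u_n$ and $v_1\dots v_n$ and the *rungs* $u_iv_i$.
- The *double fan* $\mathsf F_n$ consists of a path $v_1\dots v_n$ and vertices $h_1,h_2$. The vertex $v_i$ is adjacent to $h_1$ for odd $i$ and to $h_2$ for even $i$.
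- The *biclique* $\mathsf K_n$ is $K_{4,n}$, with parts $\{h_1,\dots,h_4\}$ and $\{v_1,\dots,v_n\}$.
- The *split biclique* $\mathsf K'_n$ consists of vertices $h_1,\dots,h_4$ and disjoint edges $u_1v_1,\dots,u_nv_n$. Each $u_i$ is adjacent to $h_1,h_2$, and each $v_i$ is adjacent to $h_3,h_4$.

The *ladder-fan number* $\operatorname{lf}(G)$ is the largest $n$ such that $G$ contains $\mathsf L_n$ or $\mathsf F_n$, and zero if there is none.

**Temporal graphs.** A *temporal graph* $\mathcal G=(V,(E_i)_{i\in[\ell]})$ has size $|\mathcal G|=|V|+\sum_i\max\{1,|E_i|\}$ and *underlying graph* $G_\downarrow=(V,\bigcup_iE_i)$. If $e\in E_t$, then $(e,t)$ is a *time edge* with *stamp* $t$. A *temporal walk* is a walk together with non-decreasing stamps for its edges. It is a *temporal path* if no vertex repeats. It is *Δ-restless* if consecutive stamps differ by at most Δ.

> **Restless Temporal Path**
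> *Input:* A temporal graph $\mathcal G$, distinct vertices $s,z$, and an integer Δ.
> *Question:* Does $\mathcal G$ have a Δ-restless temporal path from $s$ to $z$?

The problem **#Temporal Path** asks for the number of temporal paths from $s$ to $z$, with no bound on waiting. Paths with different stamps count as different.

**Parameterized complexity.** We follow [7, 10]. Multicolored Clique is W[1]-hard, and its counting version is #W[1]-hard. As usual, #W[1]-hardness refers to parameterized Turing reductions. A *parameter* is a computable, isomorphism-invariant function $p$ from graphs to $\mathbb N$. We always evaluate it on $G_\downarrow$.

**Definition 4.** A parameter $p$ is *monotone* if $p(H)\le p(G)$ whenever $G$ contains $H$. It is *robust* if there is a computable function $\rho$ such that, for all graphs $G,G'$ and every new edge $e$,
$$p(G+e)\le\rho(p(G))\qquad\text{and}\qquad p(G\sqcup G')\le\rho(\max\{p(G),p(G')\}).$$

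We may assume that $\rho$ is non-decreasing and that $\rho(x)\ge x$.

**Basic observations.** In each of the four families, the member $\mathsf X_{2n}$ has two edge-disjoint copies of $\mathsf X_n$. This gives the following.

**Observation 5.** *If $G+e$ contains $\mathsf X_{2n}$, then $G$ contains $\mathsf X_n$. In particular, the monotone parameter $\operatorname{lf}$ is robust.*

**Lemma 6.** *Restless Temporal Path is in XP when parameterized by treewidth.*

*Proof.* Create a variable for each vertex. Its value is either "unused" or a pair of an incoming and an outgoing time edge that respects the waiting bound. The vertex $s$ must have only an outgoing edge, and $z$ must have only an incoming one. On each edge of $G_\downarrow$, require that a time edge is outgoing at one end if and only if it is incoming at the other.

A restless path yields a solution. Conversely, following the outgoing edges of a solution from $s$ never repeats a vertex, because incoming edges are unique and $s$ has none. So it leads to $z$. This is a binary constraint satisfaction problem with polynomial domains and constraint graph $G_\downarrow$, and such problems are in XP for treewidth [11]. ∎

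## 3 Hardness results

This section shows that each obstruction causes hardness on its own. We begin with the decision problem.

**Theorem 7.** *Let $p$ be monotone and robust. If $p$ is bounded on ladders or on double fans, then Restless Temporal Path parameterized by $p$ is W[1]-hard for every fixed $\Delta\ge1$.*

All reductions in this section share one construction. Its use of inequalities is in the spirit of Grid Tiling with $\le$, see [7].

**Comparison systems.** A *comparison system* has variables $x_1,\dots,x_r$ with domains $D_i\subseteq[M]$. Its constraints have the form $f(x_i)\le g(x_j)$, where $i\ne j$ and $f,g\colon[M]\to[M]$ are given as tables. Every variable occurs in a constraint. An *equation* stands for two opposite constraints.

Multicolored Clique with $k\ge2$ colors translates into such a system as follows. Number the vertices and the edges. Use one variable per color, ranging over the vertices of that color. Use one variable per pair of colors, ranging over the edges between them. Add equations stating that the ends of each chosen edge are the chosen vertices. This *clique system* has $O(k^2)$ variables and equations, and its solutions correspond bijectively to the multicolored cliques.

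**Gadgets.** Fix one of the four families $\mathsf X$. A *gadget* is a copy of $\mathsf X_{2M}$ with the following *routes*, for $a,b\in[M]$. Each route has a distinguished edge, its *selector*.

| Family | Left route $a$ | Right route $b$ | Selector | Disjoint iff |
|---|---|---|---|---|
| $\mathsf L$ | $u_1\dots u_{2a-1}v_{2a-1}\dots v_1$ | $v_{2M}\dots v_{2b}u_{2b}\dots u_{2M}$ | the rung | $a\le b$ |
| $\mathsf F$ | $v_1\dots v_{2a-1}h_1$ | $v_{2M}\dots v_{2b}h_2$ | last edge | $a\le b$ |
| $\mathsf K$ | $h_1v_ah_3$ | $h_2v_bh_4$ | first edge | $a\ne b$ |
| $\mathsf K'$ | $h_1u_av_ah_3$ | $h_2u_bv_bh_4$ | first edge | $a\ne b$ |

The *left side* of a gadget is the union of its left routes, and the *right side* is the union of its right routes. The routes of a side share their first vertex, the *entry*, and their last vertex, the *exit*. Entries and exits are called *ports*. Three facts are immediate from the table.

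- The paths from entry to exit within a side are exactly its routes.
- The ports of one side do not lie in the other side.
- Within a side, a selector lies on only one route. Every other edge is either *early* (it precedes the selector on every route through it) or *late* (it follows the selector on every such route).

**Construction 1.** Given a comparison system, take one gadget for each constraint $f(x_i)\le g(x_j)$. Its left side belongs to $x_i$ and has function $f$. Its right side belongs to $x_j$ and has function $g$.

For each $i$, order the sides belonging to $x_i$. Join the exit of each to the entry of the next by a new edge, called a *link*. These sides and links form the *track* $T_i$, which *starts* at its first entry and *ends* at its last exit. For $i<r$, join the end of $T_i$ to the start of $T_{i+1}$ by a new path $C_i$ with at least two edges, called a *connector*. Let $s$ be the start of $T_1$ and $z$ the end of $T_r$. The resulting graph is the *frame*. ◆

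Each port lies in exactly one track. The sides of a track lie in different gadgets. Hence a path through $T_i$ from start to end consists of one route per side, joined by the links.

Suppose that the system has $O(k^2)$ constraints. Then the frame arises from gadgets and connector interiors by $O(k^2)$ disjoint unions and edge insertions. If $p$ is monotone, robust, and bounded on all these pieces, then

$$p \text{ is bounded by a computable function of } k \text{ on all subgraphs of the frame.}\tag{1}$$

*Proof of Theorem 7.* Apply Construction 1 to the clique system, using a family $\mathsf L$ or $\mathsf F$ on which $p$ is bounded. Give each connector $4M$ edges. Every path is a subgraph of some member of the family, so (1) holds.

For $a\in D_i$, let $P_{i,a}$ be the path through $T_i$ that takes route $f(a)$ in each side, where $f$ is the function of that side. Give all its edges the stamp $2(M(i-1)+a)$. Give every connector edge all stamps in $[2Mr]$. Set $\Delta=1$.

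*Correctness.* We show that the system has a solution if and only if there is a 1-restless temporal $(s,z)$-path.

(⇒): For a solution $(a_1,\dots,a_r)$, consider
$$P_{1,a_1}\,C_1\,P_{2,a_2}\,C_2\cdots P_{r,a_r}.\tag{2}$$
The two routes used in each gadget are disjoint because its constraint holds. So (2) is a path. The stamp of $P_{i+1,a_{i+1}}$ exceeds that of $P_{i,a_i}$ by less than $4M$, and $C_i$ can bridge this difference in increments of at most one.

(⇐): Let $P$ be a 1-restless temporal $(s,z)$-path. All stamps outside the connectors are even. So every maximal subpath of $P$ without connector edges has a single stamp and lies in some $P_{i,a}$.

The first such subpath starts at $s$ and hence lies in some $P_{1,a_1}$. It must stop at $z$ or at an end of a connector, so it is all of $P_{1,a_1}$. Then $P$ follows $C_1$ to the start of $T_2$. Repeating this argument shows that $P$ has the form (2). Since $P$ repeats no vertex, $(a_1,\dots,a_r)$ satisfies every constraint.

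For larger Δ, multiply all stamps by Δ. ∎

**Corollary 8.** *For every fixed $\Delta\ge 1$, Restless Temporal Path is NP-hard on planar underlying graphs of maximum degree three.*

*Proof.* The reduction above takes polynomial time. It is correct for every comparison system and every order of the sides in the tracks. With ladders as gadgets, the frame has maximum degree three.

We apply it to the NP-hard problem Grid Tiling [7, Section 14.4.1]. This is a system of equations whose variables are the vertices of a square grid and whose equations join grid neighbors. Order the variables row by row, alternating the direction. This is a Hamiltonian path of the grid with both ends on the outer face. So we can place the variables on a line in this order and draw the constraints as non-crossing arcs, each above or below the line.

Stretch each variable to a segment so that the arcs have distinct ends, and order the sides of its track accordingly. Now replace each arc by its ladder. Around the outer face of a ladder, the ports appear in the order left entry, left exit, right entry, right exit. Hence no crossing arises. ∎

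**Hardness of counting.** Without a waiting bound, a path can change its value along a track and can skip tracks. We prevent the first with a cycle of inequalities and correct for the second by inclusion–exclusion. For bicliques we also use inclusion–exclusion to turn "different" into "equal", a familiar device in hardness proofs for counting subgraphs [6, 10].

**Theorem 9.** *Let $p$ be monotone and robust. If $p$ is bounded on one of the four families of Definition 3, then #Temporal Path parameterized by $p$ is #W[1]-hard.*

*Proof.* Start with the clique system. For each variable $x$, add a variable $x'$ with the same domain and the constraints $x\le x'$ and $x'\le x$. This does not change the number of solutions.

Apply Construction 1 with a family on which $p$ is bounded and with connectors of two edges. Then (1) holds. Order the tracks so that, for each of the added constraints, its left side is last in its track and its right side is first in its track.

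*Stamps.* Let $\tau(i,a)=(i-1)(M+1)+a$. Both edges of $C_i$ get the single stamp $i(M+1)$. The track $T_i$ contributes the following stamps.

- In a side with function $f$, the selector of route $c$ gets the stamps $\tau(i,a)$ for all $a\in D_i$ with $f(a)=c$.
- The early edges of the first side get only $\tau(i,1)$. The late edges of the last side get only $\tau(i,M)$.
- All other edges of $T_i$ get $\tau(i,a)$ for all $a\in[M]$.

Let $\Omega$ be the set of temporal walks $Q_1C_1Q_2\cdots Q_r$ in which each $Q_i$ is a temporal path through $T_i$, from start to end, that uses stamps contributed by $T_i$. A member of $\Omega$ gives each side of $T_i$ a *value* $a\in D_i$, defined by the stamp $\tau(i,a)$ on the selector it uses. It takes route $f(a)$ in that side. Values are non-decreasing along each track.

Call a member of $\Omega$ *consistent* if, in every gadget, the index of its left route is at most the index of its right route. Call it *tight* if the two indices are equal in every gadget.

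*Claim. The consistent members are exactly the tight ones, and they correspond bijectively to the solutions of the system.*

In a consistent member, the values of the first and last sides of the tracks of $x$ and $x'$ satisfy
$$\operatorname{first}(x)\le\operatorname{last}(x)\le\operatorname{first}(x')\le\operatorname{last}(x')\le\operatorname{first}(x).$$
So each track has a single value, and these values form a solution. The constraints come in opposite pairs, so the member is tight.

Conversely, a solution prescribes all routes and all stamps on selectors. The stamps between two selectors of a track are then forced to equal the stamp of these selectors. Before the first selector and after the last one there is exactly one available stamp per edge. So each solution arises from exactly one member. This proves the claim.

*Counting complete paths.* Call a temporal $(s,z)$-path *complete* if it uses all connectors. By inclusion–exclusion over the set of deleted connectors, the complete paths can be counted with $2^{r-1}$ oracle calls.

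The stamps force a complete path to use the connectors in order. They also force its part between $C_{i-1}$ and $C_i$ to use stamps contributed by $T_i$, and likewise for its first and last parts. Each port lies in only one track, so the $i$-th part runs from the start of $T_i$ to its end. Thus the complete paths are exactly the members of $\Omega$ whose two routes are disjoint in every gadget.

For $\mathsf L$ and $\mathsf F$ these are the consistent members, and the claim finishes the proof.

For $\mathsf K$ and $\mathsf K'$, we can *switch off* a gadget by moving its right route $b$ from index $b$ to index $M+b$, for all $b$. Its left and right routes are then always disjoint, and $\Omega$ is unchanged up to renaming vertices. For a set $J$ of gadgets, let $N_J$ be the number of complete paths when all gadgets outside $J$ are switched off. Then $N_J$ counts the members of $\Omega$ whose route indices differ in every gadget of $J$. Hence $\sum_J(-1)^{|J|}N_J$ counts the tight members, and the claim applies again.

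In total we make $2^{O(k^2)}$ oracle calls, all with parameter bounded by (1). ∎

## 4 FPT algorithms for graphs without long ladders and double fans

We now show that excluding the obstructions suffices for tractability.

**Theorem 10.** *There is a computable function $\psi$ with the following properties.*

1. *If $G_\downarrow$ contains neither $\mathsf L_n$ nor $\mathsf F_n$, then Restless Temporal Path can be solved in $2^{O(\psi(2n))}\cdot|\mathcal G|^{O(1)}$ time.*
2. *If $G_\downarrow$ contains none of $\mathsf L_n,\mathsf F_n,\mathsf K_n,\mathsf K'_n$, then the Δ-restless temporal $(s,z)$-paths can be counted in the same time, for every Δ.*

*The algorithms are deterministic and do not need to know $n$.*

Taking $\Delta=\ell$ in the second part solves #Temporal Path. The proof runs a dynamic program over the decomposition of Theorem 2. Its bags can be arbitrarily large, so we first show that a path meets each bag in few vertices.

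**Unbreakable sets on a path.** The second part of the next theorem is a variant of the results in [12, 18]. The first part is what the decision problem needs.

**Theorem 11.** *There is a computable function $\psi$ such that the following holds for every graph $G$ with an unbreakable set $Y$ of size at least $\psi(n)$.*

1. *If some path of $G$ visits all of $Y$, then $G$ contains $\mathsf L_n$ or $\mathsf F_n$.*
2. *In any case, $G$ contains $\mathsf L_n$, $\mathsf F_n$, $\mathsf K_n$, or $\mathsf K'_n$.*

Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. A *chain of length $N$* is a sequence of separations $(A_0,B_0)\le\dots\le(A_N,B_N)$ such that for each $i\in[N]$ there is a *marker* $y_i\in Y\setminus(A_{i-1}\cup B_i)$.

Put $S_i=A_i\cap B_i$. The markers are distinct and lie in no $S_j$. For $i<j$, the markers $y_{i+1},\dots,y_j$ lie in $B_i\cap A_j$. Every subsequence of a chain is a chain.

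The following lemma uses the standard technique of linked decompositions. We prove it because we have to keep track of $Y$.

**Lemma 12.** *Let $G$ have treewidth less than $w$, and let $|Y|$ exceed a suitable computable function of $w$ and $N$. Then there are a chain of length $N$, a vertex set $H$ of* hubs*, and disjoint paths in $G-H$ called* rails*, with the following properties.*

- *There are at most $w$ hubs and rails in total.*
- *Each $S_i$ consists of $H$ and exactly one vertex $R(i)$ of each rail $R$.*
- *For $i<j$, the vertex $R(i)$ strictly precedes $R(j)$ on $R$, and $R$ meets $B_i\cap A_j$ exactly in its subpath from $R(i)$ to $R(j)$.*

*Proof.* We proceed in three steps. Each step turns a sufficiently large input into a chain of any prescribed length, and all bounds are computable.

*Step 1: A chain of order at most $w$.* Take a rooted tree decomposition with bags $\beta(t)$ of size at most $w$ and at most two children per node. Let $B_t$ be the union of the bags in the subtree at $t$, and let $A_t=(V(G)\setminus B_t)\cup\beta(t)$. The separations $(A_t,B_t)$ increase along every path from the root to a leaf.

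Let $\mu(t)=|Y\cap B_t|$. Walk down from the root, always moving to a child with largest $\mu$. A move from $t$ to $t'$ satisfies $\mu(t)+w\le2(\mu(t')+w)$, and at the leaf we have $\mu\le w$. So $\mu$ takes at least $\log_2(|Y|/2w)$ different values on the walk.

Select nodes on the walk such that $\mu$ drops by more than $w$ from each selected node $t$ to the next selected node $t'$. Then some vertex of $Y\cap(B_t\setminus B_{t'})$ avoids $\beta(t)$ and is a marker. The selected separations form a chain.

*Step 2: Linking the chain.* We claim that a sufficiently long chain of order at most $w$ yields a chain of length $N$ in which all $S_i$ have the same size $m\le w$, and $m$ disjoint paths join $S_0$ to $S_N$. We use induction on $w$. The case $w=0$ is trivial.

Cut the chain into disjoint blocks of $N+1$ consecutive separations. Suppose that for every block, some separation of order less than $w$ lies between its first and last member with respect to $\le$. These separations form a chain, because the markers between blocks remain markers. We then apply induction.

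Otherwise some block, say $(A_0,B_0),\dots,(A_N,B_N)$, has no such separation. In particular, all its members have order exactly $w$. Suppose that $G[B_0\cap A_N]$ has no $w$ disjoint paths from $S_0$ to $S_N$. By Menger's theorem, it then has a separation $(A,B)$ of order less than $w$ with $S_0\subseteq A$ and $S_N\subseteq B$. Now $(A\cup A_0,B\cup B_N)$ is a separation of $G$ of the same order between the first and last member of the block. This is a contradiction.

*Step 3: Hubs and rails.* Each of the $m$ paths meets every $S_i$. Since $|S_i|=m$, each path $R$ does so in exactly one vertex $R(i)$. The vertices of $R$ before $R(i)$ lie in $A_i\setminus B_i$, and those after it lie in $B_i\setminus A_i$. Hence, for $i<j$, the vertex $R(i)$ does not come after $R(j)$, and $R$ meets $B_i\cap A_j$ in the subpath between them.

By the pigeonhole principle, applied once per path, we can pass to a subsequence on which each map $i\mapsto R(i)$ is constant or injective. The values of the constant maps are the hubs. The other paths are the rails. ∎

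*Proof of Theorem 11.* Assume that $G$ contains neither $\mathsf L_n$ nor $\mathsf F_n$. By Theorem 1, its treewidth is less than some $w\ge1$ computable from $n$. Let $q=2nw^3+8n2^w$, and choose $\psi(n)$ so that Lemma 12 applies with $N=q(3w+2)$.

Choose $q$ pairwise disjoint intervals $[i,j]\subseteq\{0,\dots,N\}$, each with $j-i=3w+1$. The *window* of $[i,j]$ is $(B_i\cap A_j)\setminus H$. It contains $3w+1$ markers. The windows are pairwise disjoint, since $A_j\cap B_{i'}\subseteq S_j\cap S_{i'}=H$ for $j<i'$. Every rail meets every window in a subpath, and all rails pass through the windows in the same order.

A *piece* is a component of the subgraph induced by a window. A window is *bad* if one of its pieces meets two rails, or if one of its pieces meets a rail and has two hubs as neighbors.

*Few windows are bad.* Suppose that the same two rails meet a common piece in each of $n$ windows. In each of these pieces, take a shortest path between the two rails. Together with the rails, these paths contain a subdivision of $\mathsf L_n$.

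Suppose next that in each of $n$ windows, the piece meeting a fixed rail $R$ is adjacent to the same two hubs. In these windows, alternately join $R$ to the first and to the second hub by a shortest path through the piece. Together with $R$, these paths contain a subdivision of $\mathsf F_n$.

Both are impossible, so at most $2nw^3$ windows are bad.

*Every other window includes a component of $G-H$ that meets $Y$.* Consider a window that is not bad, with interval $[i,j]$. For a piece $D$ of it, put $D^\circ=D\setminus(S_i\cup S_j)$. The vertices of $D^\circ$ lie outside $A_i\cup B_j$, so all their neighbors lie in $D\cup H$.

If $D$ meets a rail $R$, then $N(D^\circ)$ consists of at most $R(i)$, $R(j)$, and one hub. Thus $(D^\circ\cup N(D^\circ),V(G)\setminus D^\circ)$ has order at most three. Its second part contains at least four markers from other windows. Since $Y$ is unbreakable, $D$ contains at most three markers.

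There are at most $w$ rails and $3w+1$ markers in the window. So some marker lies in a piece $D$ that meets no rail. Then $D=D^\circ$ and $N(D)\subseteq H$, so $D$ is a component of $G-H$.

*Conclusion.* We have found at least $8n2^w$ components of $G-H$ that meet $Y$. A path meets at most $|H|+1\le w+1$ components of $G-H$. So no path visits all of $Y$, which proves the first part.

For the second part, at least $8n$ of these components have the same neighborhood $S\subseteq H$. If $|S|\le3$, then $S$ separates four of them from four others, contradicting unbreakability. So we can fix four hubs in $S$.

For each of the $8n$ components, take a tree whose leaves are exactly these four hubs and whose other vertices lie in the component. Such a tree is either a subdivided star, or it has two vertices of degree three and thereby splits the hubs into two pairs. There are four possible shapes in total, so $n$ trees have the same shape. Their union is a subdivision of $\mathsf K_n$ or of $\mathsf K'_n$. ∎

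**The dynamic program.** Time edges between $s$ and $z$ can be handled separately, so assume that $s$ and $z$ are not adjacent in $G_\downarrow$. Compute the decomposition $(T,\beta)$ of Theorem 2 for the graph $G=G_\downarrow+sz$. Root it at a node whose bag contains $s$ and $z$.

Let $\sigma(t)$ be the intersection of $\beta(t)$ with the parent bag, and let $\sigma(t)=\{s,z\}$ at the root. Thus $|\sigma(t)|\le3$. Let $\alpha(t)$ be the union of the bags in the subtree at $t$, minus $\sigma(t)$. All neighbors of $\alpha(t)$ outside $\alpha(t)$ lie in $\sigma(t)$. Moreover, $\alpha(t)\cup\sigma(t)$ is the disjoint union of $\beta(t)$ and the sets $\alpha(c)$ for the children $c$ of $t$.

A *passage* of $t$ is a Δ-restless temporal path with at least one edge such that both its ends lie in $\sigma(t)$ and each of its edges has an endpoint in $\alpha(t)$. Its *type* records its first and last vertex, its first and last stamp, and the vertices of $\sigma(t)$ that it visits. There are $O(\ell^2)$ types per node. The solutions we seek are the passages of the root from $s$ to $z$.

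A *step* at $t$ is one of the following:

- a time edge, traversed in a given direction, with both ends in $\beta(t)$ but not both in $\sigma(t)$;
- a passage of a child of $t$, which we call the *owner* of the step.

A nonempty sequence of steps is *admissible* if it satisfies three conditions.

- **(A1)** The first step starts in $\sigma(t)$. Every later step starts where the previous one ends, after waiting between $0$ and Δ time units.
- **(A2)** Apart from its first vertex, no step visits a vertex of $\beta(t)$ that an earlier step visits.
- **(A3)** No two consecutive steps have the same owner.

Condition (A3) only concerns consecutive steps. The next lemma shows that this suffices, and it is here that the number three matters.

**Lemma 13.** *The concatenation of an admissible sequence is a Δ-restless temporal path. Concatenation is a bijection between the admissible sequences ending in $\sigma(t)$ and the passages of $t$.*

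*Proof.* By (A1) and (A2), two non-consecutive steps have four distinct ends. They cannot both be passages of a child $c$, because $|\sigma(c)|\le3$. Together with (A3), this shows that each child owns at most one step.

The sets $\alpha(c)$ are disjoint from each other and from $\beta(t)$. So the concatenation repeats no vertex, and it is restless by (A1). Each of its edges has an endpoint in $\alpha(t)$. Hence it is a passage of $t$ if it ends in $\sigma(t)$.

Conversely, let $P$ be a passage of $t$. Assign an edge of $P$ to the child $c$ if it has an endpoint in $\alpha(c)$. No edge is assigned twice, and unassigned edges have both ends in $\beta(t)$. Cut $P$ into single unassigned edges and maximal runs of edges assigned to the same child.

By maximality, a run assigned to $c$ has no end in $\alpha(c)$. So it is a passage of $c$, and we obtain an admissible sequence. By (A3), no other admissible sequence has concatenation $P$. ∎

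*Proof of Theorem 10.* We process $T$ from the leaves to the root. The *signature* of an admissible sequence at $t$ consists of its first and last vertex, its first and last stamp, the owner of its last step (if any), and the set $U$ of vertices of $\beta(t)$ that it visits.

Whether a step can be appended depends only on this signature and on the step's type and owner, or on its time edge. The same holds for the resulting signature. If the sequence ends in $\sigma(t)$, then the signature also determines the type of its concatenation.

*Part 2.* By Observation 5 and Theorem 11, all bags have fewer than $\psi(2n)$ vertices. Suppose that we know the number of passages of each type for all children of $t$. We then count the admissible sequences of each signature, in order of increasing $|U|$. By Lemma 13, this gives the number of passages of $t$ of each type. There are $2^{|\beta(t)|}|\mathcal G|^{O(1)}$ signatures, and all numbers have polynomially many bits.

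*Part 1.* Here we only record which types occur. The vertices that a path has in one bag form an unbreakable set on that path. So by Observation 5, Theorem 11, and Lemma 13, every admissible sequence has $|U|<\psi(2n)$.

We use color coding [1]. For a given $k$, one can construct in $2^{O(k)}|\mathcal G|^{O(1)}$ time a family of colorings $\beta(t)\to[k]$ such that every set of at most $k$ vertices is colored injectively by one of them [17]. For each coloring, run the dynamic program on those sequences for which $U$ is colored injectively. In place of $U$, store its set of colors and $U\cap\sigma(t)$.

In $2^{O(k)}|\mathcal G|^{O(1)}$ time, this finds the types of all passages with $|U|\le k$. It also tells us whether some admissible sequence has $|U|\in\{k-1,k\}$.

Do this for $k=3,4,\dots$ until no admissible sequence has $|U|\in\{k-1,k\}$. The first step visits at most three vertices of $\beta(t)$, and each later step adds one or two. So at that point no admissible sequence has $|U|>k$ either, and we have found all types. We stop with $k\le\psi(2n)+3$. ∎

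Recording the length in each type also yields a shortest restless temporal path within the same time bound.

## 5 The complexity landscape for the underlying graph

We can now state and prove the two dichotomies.

**Theorem 14.** *Let $p$ be a monotone and robust parameter, and consider Restless Temporal Path parameterized by $p$.*

1. *If $p$ is unbounded on ladders and unbounded on double fans, then the problem is in FPT. Otherwise it is W[1]-hard for every fixed $\Delta\ge1$.*
2. *If $p$ is unbounded on planar graphs of maximum degree three, then the problem is in XP. Otherwise it is NP-hard for a constant value of $p$.*

*Proof.* Suppose that $p$ is unbounded on ladders and on double fans. Given $k$, we can compute $n$ with $p(\mathsf L_n)>k$ and $p(\mathsf F_n)>k$. By monotonicity, a graph with $p\le k$ contains neither of these graphs, so Theorem 10 applies. The remaining case of the first part is Theorem 7.

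Suppose that $p$ is unbounded on planar graphs of maximum degree three. Given $k$, we can compute such a graph $H$ with $p(H)>k$. Graphs with $p\le k$ do not contain $H$, so Theorem 1 bounds their treewidth, and Lemma 6 applies. The remaining case is Corollary 8. ∎

**Theorem 15.** *Let $p$ be a monotone and robust parameter. If $p$ is unbounded on each of the four families of Definition 3, then #Temporal Path parameterized by $p$ is in FPT. Otherwise it is #W[1]-hard.*

*Proof.* Argue as in the first part of Theorem 14, using the second part of Theorem 10 and Theorem 9. ∎

The positive halves of both theorems use only monotonicity. Since $\operatorname{lf}$ is itself monotone and robust, the first dichotomy can be restated as follows.

**Corollary 16.** *Assume $\mathrm{FPT}\ne\mathrm{W}[1]$. Restless Temporal Path is in FPT for a monotone and robust parameter $p$ if and only if $\operatorname{lf}$ is bounded by a function of $p$.*

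The table in Section 1 follows by evaluating each parameter on the four families.

- Ladders are outerplanar and have bounded cutwidth, pathwidth, and treewidth.
- Double fans have feedback vertex number at most two.
- Bicliques have vertex cover number at most four, and hence bounded treedepth and ladder-fan number.
- Ladders and double fans have long paths, so vertex cover number and treedepth are unbounded on them.
- Large members of all four families have many edge-disjoint subdivisions of $K_4-e$. So the feedback edge number and the edge deletion distance to cactus forests are unbounded on them.

The ladder-fan number is also bounded on graphs without long cycles and on arbitrary subdivisions of graphs of bounded treedepth. On both classes, treedepth and feedback edge number can be unbounded.

The counting results carry over to temporal betweenness based on foremost or fastest paths. As explained in [9], computing it reduces to #Temporal Path on temporal subgraphs. The converse reduction of [3] only adds three vertices and time edges incident with them. So both betweenness measures can be computed in FPT time in the tractable case of Theorem 15, and both are #W[1]-hard for the vertex cover number.

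## 6 Destroying temporal cycles

A *temporal cycle* is a temporal walk that traverses a cycle of $G_\downarrow$ once. Haag et al. [13] studied how many edges or time edges must be deleted to destroy all temporal cycles. Casteigts et al. [4] asked for the complexity of Restless Temporal Path under these parameters and under the analogue for vertex appearances. All three are at most the number of time edges, so the following theorem settles every variant.

**Theorem 17.** *Restless Temporal Path is NP-hard even on temporal graphs from which three time edges can be deleted so that no temporal cycle remains.*

*Proof.* We reduce from 3-SAT with $n$ variables and $m$ clauses, where no clause contains a variable twice. The *position* $i=(j-1)n+h\in[nm]$ stands for variable $h$ in clause $j$. For each position $i$ and each $\beta\in\{0,1\}$, create *shared vertices* $a_i^\beta,b_i^\beta,c_i^\beta$. Create a shared vertex $d_i$ if the variable of position $i$ occurs in its clause.

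*Four acyclic digraphs.* Each digraph $\Gamma_1,\dots,\Gamma_4$ is a series of *stages* between private junction vertices. A stage offers several *options*. Each option is a directed path from the previous junction to the next one through the listed shared vertices.

- In stage $i$ of $\Gamma_1$, option $\beta$ visits $a_i^\beta$. It then visits $c_{i-n}^{1-\beta}$ if $i>n$. It then visits $d_i$ if this vertex exists and the value $\beta$ falsifies its literal.
- In stage $i$ of $\Gamma_2$, option $\beta$ visits $a_i^\beta$ and then $b_i^\beta$.
- In stage $i$ of $\Gamma_3$, option $\beta$ visits $b_i^\beta$ and then $c_i^\beta$.
- Stage $j$ of $\Gamma_4$ has one option for each vertex $d_i$ of clause $j$, and this option visits $d_i$.

Consider four disjoint paths, one from source to sink in each digraph. If the first takes option $\beta_i$ in stage $i$, then the second takes $1-\beta_i$ and the third takes $\beta_i$. The third path thus occupies $c_i^{\beta_i}$, which forces $\beta_{i+n}=\beta_i$. So the $\beta_i$ describe one truth assignment, and the fourth path picks a true literal in every clause. Conversely, a satisfying assignment yields four such paths.

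*Stamps.* Number the vertices of each $\Gamma_q$ in topological order by $\nu_q$. Choose $K\ge3\nu_q(v)+2$ for all $q$ and $v$. Replace each arc $(u,v)$ of $\Gamma_q$ by a path with two private inner vertices. From $u$ to $v$, its three edges get the stamps $3qK+3\nu_q(u)+\varepsilon$ for $\varepsilon=0,1,2$. A temporal walk can traverse two of these edges consecutively only in the direction of the arc.

For $q\le3$, join the sink of $\Gamma_q$ to the source of $\Gamma_{q+1}$ by an edge with the single stamp $3qK+2K$. Set $\Delta=2K$. Let $s$ be the source of $\Gamma_1$ and $z$ the sink of $\Gamma_4$.

*Correctness.* The stamps of $\Gamma_q$ lie in $(3qK,3qK+K]$ and increase along directed paths. Stamps of different digraphs differ by more than Δ. The stamp of each joining edge is within Δ of all stamps of the two digraphs it joins. So the Δ-restless temporal $(s,z)$-paths correspond to the quadruples of disjoint paths considered above.

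*No temporal cycle remains.* Delete the three joining time edges, and suppose that a temporal cycle exists.

First suppose that it uses the stamps of only one $\Gamma_q$. It traverses at least two edges of each of its subdivided arcs consecutively, even if it starts inside that arc. So it follows all its arcs forward, contradicting acyclicity.

Otherwise it splits at shared vertices into directed paths in distinct digraphs, taken in increasing order of $q$. If there are two such paths, then their two common ends carry the same letter. In each digraph, a directed path between distinct vertices with the same letter strictly increases the position. This is a contradiction.

If there are at least three paths, then $\Gamma_4$ is not involved, because it shares vertices only with $\Gamma_1$. So the cycle leads from some $c_i^\beta$ through $\Gamma_1$ to some $a_{i'}^{\beta'}$, then through $\Gamma_2$ to some $b_{i''}^{\beta''}$, and then through $\Gamma_3$ back to $c_i^\beta$. This gives $i+n\le i'\le i''\le i$, again a contradiction. ∎

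## 7 Conclusion

Among monotone and robust parameters of the underlying graph, ladders and double fans are the only obstructions to finding restless temporal paths in FPT time. For counting temporal paths, bicliques and split bicliques complete the list.

Robustness cannot simply be dropped. The parameter that is $0$ on graphs of treewidth at most two and $|V|$ on all other graphs is monotone and bounded on ladders, yet it makes Restless Temporal Path fixed-parameter tractable. A classification of all monotone parameters would have to describe how many ladders and fans occur and how they are interconnected.

Two further questions remain. The reductions in Section 3 put many stamps on an edge, and the boundary may be different when every edge has only one. Also, our function $\psi$ is very large, and its true growth is open.
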